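\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bbm}
\usepackage{thmtools,thm-restate}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}

\newcommand\abs[1]{\lvert{#1}\rvert}
\newcommand\nL[1]{\lVert{#1}\rVert_{\mathbf{L}}}
\newcommand\nT[1]{\lVert{#1}\rVert_{T}}
\newcommand\ip[2]{\langle{#1},{#2}\rangle_{\mathbf{L}}}
\def\Am{\mathbf{A}}\def\Lm{\mathbf{L}}\def\Lt{\widetilde{\mathbf{L}}}
\def\R{\mathbb{R}}\def\E{\mathbb{E}}
\def\sE{\mathcal{E}}\def\sB{\mathcal{B}}
\def\bv{\mathbf{b}}\def\fv{\mathbf{f}}\def\gv{\mathbf{g}}\def\rv{\mathbf{r}}
\def\uv{\mathbf{u}}\def\vv{\mathbf{v}}\def\xv{\mathbf{x}}\def\yv{\mathbf{y}}\def\zv{\mathbf{z}}
\def\one{\mathbbm{1}}\def\st{\mathrm{st}}
\def\ALGNAME{\textsf{Dual KOSZ}}
\def\Batch{\textsf{Batch}}\def\Sample{\textsf{Sample}}

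\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}

\begin{document}

\title{Short Proofs for Cut-Toggling and Cycle-Toggling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider two local update rules for computing a minimum weighted $p$-norm flow in an undirected graph. \emph{Cycle toggling} pushes flow around a fundamental cycle of a spanning tree, and \emph{cut toggling} shifts the potentials on one side of a fundamental cut. Henzinger, Jin, Peng, and Williamson bounded the number of toggles needed for every $p>1$, and implemented cut toggling for $p=2$ in almost-linear time. We give short proofs of these results. The only substantial theorem we quote is the construction of low-stretch spanning trees.
\begin{itemize}
\item For $p=2$, we remove spectral sparsifiers and graph contraction from the fast implementation. We keep one tree throughout and estimate the flow across cuts by sampling edges. The error analysis is one induction on a mean and a second moment. The running time improves to $O(m\log^4 n\log\log n\log\frac1\epsilon)$, which answers a question of Henzinger et al.
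\item For general $p$, a single primal-dual argument, built from three tangent inequalities, gives the iteration bounds of both algorithms. It also converts near-optimal potentials into a near-optimal flow.
\end{itemize}
\end{abstract}

\section{Introduction}

An instance of the $p$-norm flow problem, for $p>1$, consists of an undirected graph $G=(V,E)$, positive edge weights $r(e)$, and vertex supplies $b(i)$ that sum to zero. Orient the edges arbitrarily and let $\Am$ be the incidence matrix. With $q=\frac{p}{p-1}$ and $w(e)=r(e)^{-1/(p-1)}$, the problem and its dual are
\[
(P)\quad \min_{\Am\fv=\bv}\ \sE(\fv)=\frac1p\sum_{e}r(e)\abs{f(e)}^p,
\qquad
(D)\quad \max_{\xv\in\R^V}\ \sB(\xv)=\bv^\top\xv-\frac1q\sum_{e=(i,j)}w(e)\abs{x(i)-x(j)}^q .
\]
When $p=2$, problem $(P)$ asks for an electrical flow and $(D)$ is the Laplacian system $\Lm\xv=\bv$.

A spanning tree supplies natural moves for both problems. One can improve a flow along a fundamental cycle (\emph{cycle toggling}), or improve the potentials $\xv$ by shifting one side of a fundamental cut (\emph{cut toggling}). Kelner, Orecchia, Sidford, and Zhu \cite{KOSZ13} showed that random cycle toggles on a low-stretch tree compute electrical flows in near-linear time. Faster solvers exist \cite{JS21}, but theirs stands out for its simplicity.

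Henzinger, Jin, Peng, and Williamson \cite{HJPW21} introduced the cut-toggling counterpart, \ALGNAME, and extended both methods to other values of $p$. The part of their work on $p=2$ was published as \cite{HJPW23}. \ALGNAME\ needs a near-linear number of toggles, but each toggle must know the flow across a cut. They gave a conditional lower bound for data structures that report this flow, even up to a multiplicative factor. To reach almost-linear time they contract the graph, apply a spectral sparsification algorithm such as that of Spielman and Teng \cite{ST11}, and solve the smaller system recursively with a new tree. They left the following open.

\smallskip
\emph{Question: Can batching and additive approximation bring cut toggling to near-linear time?}
\smallskip

For general $p$ they analyze cycles and cuts separately, using two-sided bounds on Taylor remainders from \cite{KPSW19}. A further five-step perturbation argument turns potentials into a flow. They report that they could not carry over the primal-dual analysis of Kelner et al.

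\smallskip
\emph{Question: Do the toggling algorithms for general $p$ have a direct primal-dual analysis?}

\subsection{Our Contributions}

We answer both questions positively, and in doing so reprove the four theorems stated in the introduction of \cite{HJPW21}. We keep their numbering.

(1) Theorems \ref{thm:dual}, \ref{thm:cycle}, and \ref{thm:cut} are iteration bounds, and we prove them for the same algorithms with the same sampling probabilities. Theorems \ref{thm:cycle} and \ref{thm:cut} have one common proof, which uses only first derivatives.

(2) Theorem \ref{thm:time} says that \ALGNAME\ has a fast implementation. We prove it, with a better bound, by giving a simpler implementation. Ours also batches, sparsifies, and recurses. However, the recursion only halves the batch, and sparsifying only means drawing independent edges. No spectral approximation or concentration inequality is needed.

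\subsection{Technical Overview}

\textbf{Special case $p=2$.} A cut toggle is an orthogonal projection of the error, so convergence is governed by the average projection. This is the standard analysis of randomized coordinate descent \cite{LL10}, which was applied to cycles in \cite[Section 9]{KOSZ13} and \cite{LS13}. Written for cuts, it proves the first theorem in a few lines, and we claim no new idea there. Below, $\fv^*$ and $\xv^*$ are optimal solutions and $\nL{\uv}^2=\uv^\top\Lm\uv$.

\begin{restatable}{theorem}{dualkosz}\label{thm:dual}
If $T$ has total stretch $\tau$, then the output of \ALGNAME\ after $K\ge\tau\ln(\tau/\epsilon)$ iterations satisfies $\E\nL{\xv^*-\xv^K}^2\le\frac\epsilon\tau\nL{\xv^*}^2$ and $\E[\sE(\fv^K)]\le(1+\epsilon)\sE(\fv^*)$.
\end{restatable}

To perform $2d$ toggles quickly, we perform $d$ of them recursively, estimate their effect on the flow from $k$ random edges, and then perform the other $d$. The estimate can be very poor, since its relative variance may be as large as $\tau/k$. But it is used for only $d$ toggles, and these pick up only an $O(d/\tau)$ fraction of its squared error. The relative loss is thus $O(d/k)$. Taking $k=O(d\log\tau)$ preserves half of the guaranteed progress over all levels of the recursion.

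\begin{restatable}{theorem}{fastest}\label{thm:time}
\ALGNAME\ with batching, edge sampling, and recursion finds $\xv$ with $\E\nL{\xv^*-\xv}^2\le\epsilon\nL{\xv^*}^2$ in $O(m\log^4n\log\log n\log\frac1\epsilon)$ time. With $\log\frac n\epsilon$ in place of $\log\frac1\epsilon$, it also finds a feasible flow $\fv$ with $\E[\sE(\fv)]\le(1+\epsilon)\sE(\fv^*)$.
\end{restatable}

This implies the bound $O(A^{1/\delta}m^{1+\delta}(\log n)^{B/\delta}(\log\frac1\epsilon)^{1/\delta})$ of \cite{HJPW21}, with absolute constants $A$ and $B$, for all $\delta\in(0,1)$ at once.

Several ingredients have been used before. Sampling edges by stretch is due to Koutis, Miller, and Peng \cite{KMP10}, and Cohen et al.\ \cite{CKPPR14} analyze such samples through their moments. Our residual estimates have the form of the nested variance reduction of Zhou, Xu, and Gu \cite{ZXG18}, which extends \cite{JZ13}. Wice's recent minimum-cost flow algorithm \cite{Wice26} also updates potentials on cuts using sampled edges. His cuts come from a congestion approximator, and each edge crosses polylogarithmically many of them. Here an edge may cross all $n-1$ fundamental cuts.

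\medskip
\textbf{General $p>1$.} Each fundamental cycle or cut has one edge $j$ that belongs to no other. Let $g_j$ be the violation of the optimality condition on that cycle or cut, and let $h_j$ be the change on edge $j$ \emph{alone} that would repair it. Making all these repairs at once gives a point that need not be feasible, but its tangent plane certifies that we are within $\sum_jg_jh_j$ of optimal. On the other hand, toggling $j$ gains at least $g_jh_j/(2\lambda_j)$, where $\lambda_j$ is the weight with which the algorithm samples $j$. These two facts give both theorems below, in which $R=\max_e r(e)/\min_e r(e)$.

\begin{restatable}{theorem}{cycleiter}\label{thm:cycle}
For $p\ge2$, cycle toggling reaches $\E[\sE(\fv^K)]\le(1+\epsilon)\sE(\fv^*)$ with
\[
K=O\Big(\big(p2^{2p-1}m\log n\log\log n+m(nR)^{\frac1{p-1}}\big)\big(\ln\tfrac1\epsilon+p\ln n+\ln R\big)\Big).
\]
\end{restatable}

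\begin{restatable}{theorem}{cutiter}\label{thm:cut}
For $1<p\le2$, cut toggling reaches $\E[\sB(\xv^K)]\ge(1-\epsilon)\sB(\xv^*)$ with
\[
K=O\Big(\big(q2^{2q-1}m\log n\log\log n+nRm^{\frac1{q-1}}\big)\ln\tfrac1\epsilon\Big).
\]
\end{restatable}

In \cite{HJPW21}, the last factor in Theorem \ref{thm:cycle} is the product $\ln\frac1\epsilon\cdot(p\ln n+\ln R)$.

\paragraph{Future Work.} We have not optimized the logarithms in Theorem \ref{thm:time} or studied finite precision. For $p\ne2$ the tree changes at every step, and we do not know whether sampling leads to a fast implementation.

\medskip
\textbf{Paper Structure.} Section \ref{sec:notation} fixes notation. Section \ref{sec:alg} proves Theorem \ref{thm:dual}. Section \ref{sec:pnorm}, which does not depend on it, proves Theorems \ref{thm:cycle} and \ref{thm:cut}. Section \ref{sec:speedup} returns to $p=2$ and proves Theorem \ref{thm:time}. The appendix contains a one-variable inequality and a convention for zero weights.

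\section{Notation and Problem Statement}\label{sec:notation}

The graph is simple and connected, with $n\ge3$ vertices and $m$ edges. We write $\one_C$ for the indicator vector of $C\subseteq V$ and $\delta(C)$ for the set of edges with exactly one end in $C$. For $\rho\in\R^V$ we put $\rho(C)=\rho^\top\one_C$. The column of $\Am$ for $e=(i,j)$ is $\chi_e=\one_{\{i\}}-\one_{\{j\}}$. A \emph{$\bv$-flow} is a solution of $\Am\fv=\bv$. Convex duality gives $\sE(\fv^*)=\sB(\xv^*)$.

\begin{center}
\framebox{\textbf{Goal:} Solve $(P)$ or $(D)$ with expected relative error at most $\epsilon$.}
\end{center}
Arithmetic operations have unit cost, and asymptotic bounds assume $\epsilon\le\frac12$.

Let $T$ be a rooted spanning tree. For $t\in T$, let $C_t$ be the side of $T-t$ that does not contain the root. Given positive edge lengths $\ell$, the \emph{stretch} $\st_T(e,\ell)$ is the length of the tree path between the ends of $e$, divided by $\ell(e)$. This path contains $t$ exactly when $e\in\delta(C_t)$, so the total stretch is
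\begin{equation}\label{eq:stretch}
\st_T(G,\ell)=\sum_{e\in E}\st_T(e,\ell)=\sum_{t\in T}\ \sum_{e\in\delta(C_t)}\frac{\ell(t)}{\ell(e)} .
\end{equation}

\begin{fact}[Abraham and Neiman \cite{AN12}]\label{fact:tree}
For any positive lengths, a spanning tree of total stretch at most $\sigma=O(m\log n\log\log n)$ can be computed in $O(m\log n\log\log n)$ time.
\end{fact}

Potentials $\xv$ define a flow $\fv_\xv$ by $f_\xv(e)=w(e)\,(\chi_e^\top\xv)\abs{\chi_e^\top\xv}^{q-2}$. The \emph{tree-defined flow} $\fv_{T,\xv}$ is the unique $\bv$-flow that agrees with $\fv_\xv$ outside $T$. For $p=2$ the Laplacian is $\Lm=\sum_e\chi_e\chi_e^\top/r(e)$, and we have $\Am\fv_\xv=\Lm\xv$, $\Lm\xv^*=\bv$, $\fv^*=\fv_{\xv^*}$, and $\sE(\fv^*)=\frac12\nL{\xv^*}^2$.

\section{Cut Toggling for Laplacian Linear Systems}\label{sec:alg}

Let $p=2$. Fix $T$, and put $\tau=\st_T(G,\rv)$ and $R_t=\big(\sum_{e\in\delta(C_t)}1/r(e)\big)^{-1}$. By \eqref{eq:stretch}, the numbers $P_t=r(t)/(\tau R_t)$ sum to one. Each step of Algorithm \ref{alg:dual} shifts a set $C_t$ so that the flow out of it matches its supply.

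\begin{algorithm}[ht]
\caption{\ALGNAME\ \cite{HJPW21}.}\label{alg:dual}
\begin{algorithmic}[1]
\State $\xv\gets0$
\For{$K$ iterations}
\State Draw $t\in T$ with probability $P_t$, and set $\xv\gets\xv+R_t\,(\bv-\Lm\xv)(C_t)\,\one_{C_t}$
\EndFor
\State \Return $\xv^K=\xv$ and $\fv^K=\fv_{T,\xv}$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of \ALGNAME}

We work in the space $X$ of potentials that vanish at the root, with inner product $\ip\uv\vv=\uv^\top\Lm\vv$, and we take $\xv^*\in X$. Let $\uv=\xv^*-\xv$ be the error. We have $(\bv-\Lm\xv)(C_t)=\ip{\one_{C_t}}{\uv}$ and $\nL{\one_{C_t}}^2=1/R_t$. Hence a toggle replaces $\uv$ by $\uv-\Pi_t\uv$, where $\Pi_t$ is the orthogonal projection onto the line through $\one_{C_t}$. Define
\[
\Pi=\sum_{t\in T}P_t\Pi_t
\qquad\text{and}\qquad
\nT{\rho}^2=\sum_{t\in T}r(t)\rho(C_t)^2\quad(\rho\in\R^V).
\]
The flow $\gv$ supported on $T$ with $\Am\gv=\Lm\uv$ has $g(t)=\pm(\Lm\uv)(C_t)$, so $2\sE(\gv)=\nT{\Lm\uv}^2$.

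\begin{lemma}\label{lem:proj}
For every $\uv\in X$ we have $\ip{\uv}{\Pi\uv}=\frac1\tau\nT{\Lm\uv}^2$. The operator $\Pi$ is self-adjoint on $X$, with eigenvalues in $[\frac1\tau,1]$.
\end{lemma}
\begin{proof}
For the identity, average $\ip{\uv}{\Pi_t\uv}=R_t\,(\Lm\uv)(C_t)^2$ over $t$. An average of orthogonal projections is self-adjoint with eigenvalues at most one. By Cauchy--Schwarz,
\[
\nL\uv^2=\uv^\top\Am\gv=\sum_{t\in T}g(t)\,\chi_t^\top\uv\le\nT{\Lm\uv}\,\nL\uv ,
\]
so $\nT{\Lm\uv}\ge\nL\uv$, which is the lower bound.
\end{proof}

\dualkosz*
\begin{proof}
One step gives $\E\nL{\uv-\Pi_t\uv}^2=\nL\uv^2-\ip\uv{\Pi\uv}\le(1-\frac1\tau)\nL\uv^2$, and $(1-\frac1\tau)^K\le\epsilon/\tau$.

For the flow, note that $\fv_{T,\xv}=\fv_\xv+\gv$, so $\gv=(\fv_{T,\xv}-\fv^*)+\fv_\uv$. The circulation $\fv_{T,\xv}-\fv^*$ is orthogonal to the potential-defined flows $\fv^*$ and $\fv_\uv$ under $\sum_er(e)f(e)f'(e)$. Applying Pythagoras twice and then Lemma \ref{lem:proj},
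\begin{equation}\label{eq:round}
\sE(\fv_{T,\xv})-\sE(\fv^*)=\sE(\fv_{T,\xv}-\fv^*)\le\sE(\gv)\le\tfrac\tau2\nL{\xv^*-\xv}^2 .
\end{equation}
At $\xv=\xv^K$, the right side has expectation at most $\frac\epsilon2\nL{\xv^*}^2=\epsilon\,\sE(\fv^*)$.
\end{proof}

\section{Iteration Complexity of Toggling for Minimum $p$-Norm Flows}\label{sec:pnorm}

Both algorithms minimize, over a translate of a subspace $U\subseteq\R^E$, a convex function
\[
F(\zv)=\frac1s\sum_ec(e)\abs{z(e)}^s-\bar\fv^\top\zv,\qquad s\ge2 .
\]
Note that $F$ is defined on all of $\R^E$. With $a(e)=c(e)\abs{z(e)}^{s-2}$, the two cases are as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & cycle toggling ($p\ge2$) & cut toggling ($1<p\le2$)\\ \hline
$s,\ c,\ \bar\fv$ & $p,\ r,\ 0$ & $q,\ w,$ any fixed $\bv$-flow\\
iterate $\zv$ and value $F(\zv)$ & $\fv$ and $\sE(\fv)$ & $\Am^\top\xv$ and $-\sB(\xv)$\\
subspace $U$ & kernel of $\Am$ & image of $\Am^\top$\\
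starting point & $\bv$-flow on any spanning tree & $\xv=0$\\
lengths used to choose $T$ & $a(e)$ & $1/a(e)$\\
index set $J$ & $E\setminus T$ & $T$\\
edge set $S_j$, for $j\in J$ & fundamental cycle of $j$ & fundamental cut $\delta(C_j)$
\end{tabular}
\end{center}
In either case $S_j\cap J=\{j\}$, and $U$ has a basis $(\vv_j)_{j\in J}$ in which $\vv_j$ is $\pm1$ on $S_j$, is zero elsewhere, and has $v_j(j)=1$. Put $\kappa=s2^{2s-1}$, and let $\lambda_j$ be the least positive number such that
\begin{equation}\label{eq:lambda}
\kappa\sum_{e\in S_j}a(e)\le\lambda_j\,a(j)
\qquad\text{and}\qquad
\kappa\sum_{e\in S_j}c(e)\le\lambda_j^{s-1}c(j).
\end{equation}
Appendix \ref{app:zero} explains what to do when some $a(e)$ is zero. Algorithm \ref{alg:general} restates the two $p$-norm algorithms of \cite{HJPW21} in this notation.

\begin{algorithm}[ht]
\caption{Cycle toggling and cut toggling for $p$-norm flows \cite{HJPW21}.}\label{alg:general}
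\begin{algorithmic}[1]
\For{$K$ iterations}
\State Compute a tree $T$ as in Fact \ref{fact:tree} for the current lengths
\State Draw $j\in J$ with probability $\lambda_j/\Lambda$, where $\Lambda=\sum_{j\in J}\lambda_j$
\State Replace $\zv$ by the minimizer of $F$ on the line $\zv+\R\vv_j$
\EndFor
\end{algorithmic}
\end{algorithm}

Let $\psi(\alpha)=\alpha\abs\alpha^{s-2}$, so that $\nabla F(\zv)$ has entries $c(e)\psi(z(e))-\bar f(e)$. We use one standard estimate, a first-derivative version of the bounds in \cite{KPSW19}. Its short proof is in Appendix \ref{app:slope}.

\begin{lemma}\label{lem:slope}
For real $\alpha$ and $h$, the quantity $\abs{\psi(\alpha+h)-\psi(\alpha)}$ lies between $2^{-s}$ and $s2^{s-2}$ times $\abs\alpha^{s-2}\abs h+\abs h^{s-1}$.
\end{lemma}

Fix a feasible $\zv$ and its tree, and let $\zv^*$ be optimal. For $j\in J$ define $g_j$ and $h_j$ by
\[
g_j=-\nabla F(\zv)^\top\vv_j,\qquad c(j)\big(\psi(z(j)+h_j)-\psi(z(j))\big)=g_j .
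\]
As $\psi$ is an increasing bijection of $\R$, the number $h_j$ exists and has the sign of $g_j$.

\begin{lemma}\label{lem:gap}
$F(\zv)-F(\zv^*)\le\sum_{j\in J}g_jh_j$.
\end{lemma}
\begin{proof}
Obtain $\hat\zv$ from $\zv$ by adding $h_j$ to coordinate $j$, for every $j\in J$. This adds $g_j$ to coordinate $j$ of the gradient and changes no coordinate outside $J$. Hence $\nabla F(\hat\zv)^\top\vv_j=0$ for all $j$, and the tangent plane of $F$ at $\hat\zv$ has a constant value $\theta$ on the feasible set. By convexity $F(\zv^*)\ge\theta$ and $F(\hat\zv)\ge F(\zv)+\nabla F(\zv)^\top(\hat\zv-\zv)$. Writing $\theta=F(\hat\zv)+\nabla F(\hat\zv)^\top(\zv-\hat\zv)$, we get
\begin{equation}\label{eq:gap}
F(\zv)-F(\zv^*)\le F(\zv)-\theta\le\big(\nabla F(\hat\zv)-\nabla F(\zv)\big)^\top(\hat\zv-\zv)=\sum_{j\in J}g_jh_j .\qedhere
\end{equation}
\end{proof}

\begin{lemma}\label{lem:gain}
Toggling $j$ decreases $F$ by at least $g_jh_j/(2\lambda_j)$.
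\end{lemma}
\begin{proof}
The toggle does at least as well as $\zv'=\zv+(h_j/\lambda_j)\vv_j$. By the upper bound in Lemma \ref{lem:slope}, then \eqref{eq:lambda}, and then the lower bound in Lemma \ref{lem:slope},
\begin{align*}
\abs{(\nabla F(\zv')-\nabla F(\zv))^\top\vv_j}
&\le s2^{s-2}\sum_{e\in S_j}\Big(\frac{a(e)\abs{h_j}}{\lambda_j}+\frac{c(e)\abs{h_j}^{s-1}}{\lambda_j^{s-1}}\Big)\\
&\le2^{-s-1}\big(a(j)\abs{h_j}+c(j)\abs{h_j}^{s-1}\big)\le\tfrac12\abs{g_j}.
\end{align*}
So $-\nabla F(\zv')^\top\vv_j$ is within $\frac12\abs{g_j}$ of $g_j$. By convexity,
$F(\zv)-F(\zv')\ge-\frac{h_j}{\lambda_j}\nabla F(\zv')^\top\vv_j\ge\frac{g_jh_j}{2\lambda_j}$.
\end{proof}

\cycleiter*
\cutiter*
\begin{proof}[Proof of Theorems \ref{thm:cycle} and \ref{thm:cut}]
By Lemmas \ref{lem:gain} and \ref{lem:gap}, one iteration decreases $F$ in expectation by at least
\begin{equation}\label{eq:progress}
\sum_{j\in J}\frac{\lambda_j}\Lambda\cdot\frac{g_jh_j}{2\lambda_j}=\frac1{2\Lambda}\sum_{j\in J}g_jh_j\ge\frac{F(\zv)-F(\zv^*)}{2\Lambda}.
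\end{equation}
Thus, if $\Lambda\le\bar\Lambda$ always, $K$ iterations multiply the expected error by at most $e^{-K/(2\bar\Lambda)}$. Since $\kappa^{1/(s-1)}\le16$,
\[
\Lambda\le\kappa\sum_{j\in J}\sum_{e\in S_j}\frac{a(e)}{a(j)}+16\sum_{j\in J}\Big(\sum_{e\in S_j}\frac{c(e)}{c(j)}\Big)^{\frac1{s-1}} .
\]

For cycles, the first double sum is at most $m+\sigma$ by the definition of stretch. Also $\abs J\le m$ and $\abs{S_j}\le n$, so we may take $\bar\Lambda=\kappa(m+\sigma)+16m(nR)^{1/(p-1)}$. On each edge $t$ of its tree, the initial flow has magnitude $\abs{b(C_t)}\le m\max_e\abs{f^*(e)}$. Its cost is therefore at most $nRm^p\sE(\fv^*)$, and $K\ge2\bar\Lambda\ln(nRm^p/\epsilon)$ suffices.

For cuts, the first double sum is at most $\sigma$ by \eqref{eq:stretch}. Also $\abs J\le n$, $\abs{S_j}\le m$, and $w(e)/w(j)\le R^{q-1}$, so we may take $\bar\Lambda=\kappa\sigma+16nRm^{1/(q-1)}$. The initial error is $\sB(\xv^*)$, and $K\ge2\bar\Lambda\ln(1/\epsilon)$ suffices.
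\end{proof}

\noindent\textbf{Remark (converting potentials to a flow).} In the cut case $\nabla F(\hat\zv)$ is orthogonal to $U$, so it is a circulation. Thus $\nabla F(\hat\zv)+\bar\fv$ is a $\bv$-flow. Its entries are $w(e)\psi(\hat z(e))$, so it equals $\fv_{T,\xv}$. Evaluating the tangent plane at $0\in U$ gives $\theta=(\frac1q-1)\sum_ew(e)\abs{\hat z(e)}^q=-\sE(\fv_{T,\xv})$. The expected gain in \eqref{eq:progress} cannot exceed the remaining error, so \eqref{eq:gap} yields
\[
\sE(\fv_{T,\xv})-\sE(\fv^*)\le\sE(\fv_{T,\xv})-\sB(\xv)\le\sum_{j\in J}g_jh_j\le2\bar\Lambda\,\big(\sB(\xv^*)-\sB(\xv)\big),
\]
where $T$ is the tree computed at $\xv$. Running cut toggling to accuracy $\epsilon/(2\bar\Lambda)$ therefore gives a flow of expected cost at most $(1+\epsilon)\sE(\fv^*)$.

\section{Speeding Up \ALGNAME}\label{sec:speedup}

We return to the setting of Section \ref{sec:alg}, with $T$ given by Fact \ref{fact:tree} for the lengths $\rv$. Write $\st(e)=\st_T(e,\rv)$ and $H=\lfloor\log_2\tau\rfloor+1$, so that $\tau<2^H\le2\tau$.

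\subsection{The Sample and Recurse Algorithm}

The procedure $\Sample(k)$ draws $k$ independent edges, each equal to $e$ with probability $\st(e)/\tau$. It returns the average $\Lt$ of the corresponding $k$ matrices
\[
\Lm_e=\frac{\tau}{\st(e)}\cdot\frac{\chi_e\chi_e^\top}{r(e)} .
\]
The procedure $\Batch(d,\rho)$, for $d$ a power of two, makes $d$ toggles starting from the residual supplies $\rho$ and returns the total change in potentials. If $\Lt$ were replaced by $\Lm$, Algorithm \ref{alg:fast} would perform exactly the steps of Algorithm \ref{alg:dual}.

\begin{algorithm}[ht]
\caption{\ALGNAME\ with batching, edge sampling, and recursion.}\label{alg:fast}
\begin{algorithmic}[1]
\State $\xv\gets0$
\For{$\lceil5\ln(1/\epsilon)\rceil$ rounds}
\State $\xv\gets\xv+\Batch(2^H,\bv-\Lm\xv)$
\EndFor
\State \Return $\xv$ and $\fv_{T,\xv}$
\Statex
\Statex $\Batch(1,\rho)$:
\State \quad Draw $t\in T$ with probability $P_t$, and \Return $R_t\,\rho(C_t)\,\one_{C_t}$
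\Statex $\Batch(2d,\rho)$:
\State \quad $\Lt\gets\Sample(16dH)$
\State \quad $\yv\gets\Batch(d,\rho)$
\State \quad \Return $\yv+\Batch(d,\rho-\Lt\yv)$
\end{algorithmic}
\end{algorithm}

\subsection{Analysis of the Sample and Recurse Algorithm}

\subsubsection{Error Analysis}

\begin{lemma}\label{lem:sample}
The output of $\Sample(k)$ satisfies $\E\Lt=\Lm$ and, for every fixed $\yv$, $\E\nT{(\Lm-\Lt)\yv}^2\le\frac\tau k\nL\yv^2$.
\end{lemma}
\begin{proof}
A single draw has $\E\Lm_e=\Lm$. Since $\nT{\chi_e}^2=r(e)\st(e)$, it also has
\[
\E\nT{\Lm_e\yv}^2=\sum_e\frac\tau{\st(e)}\cdot\frac{(\chi_e^\top\yv)^2}{r(e)^2}\,\nT{\chi_e}^2=\tau\nL\yv^2 .
\]
Averaging $k$ independent draws divides the variance by $k$.
\end{proof}

The random choices of $\Batch$ do not depend on $\rho$, and once they are fixed its output is linear in $\rho$. So a batch acts on the error by a random linear map of $X$,
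\[
Z_d\uv=\uv-\Batch(d,\Lm\uv).
\]
Let $N=I-\Pi$, which is self-adjoint with eigenvalues in $[0,1-\frac1\tau]$. We measure progress against
\[
Q_d(\uv)=\nL\uv^2-\nL{N^d\uv}^2=\ip{\uv}{(I-N^{2d})\uv}.
\]
This is a nonnegative quadratic form, hence convex, and $Q_{2d}(\uv)=Q_d(\uv)+Q_d(N^d\uv)$.

\begin{lemma}\label{lem:batch}
Let $d=2^i$ with $0\le i\le H$. Then $\E Z_d=N^d$, and for every $\uv\in X$,
\[
\E\nL{Z_d\uv}^2\le\nL\uv^2-\Big(\frac12-\frac i{4H}\Big)Q_d(\uv).
\]
\end{lemma}
\begin{proof}
For $i=0$ we have $Z_1=I-\Pi_t$. The claim follows from $\E\nL{Z_1\uv}^2=\nL\uv^2-\ip\uv{\Pi\uv}$ and $I-N^2\preceq2\Pi$.

Assume the claim for some $i<H$, and put $\gamma=\frac12-\frac i{4H}>0$. We first bound how far a batch moves the potentials. Expanding the square and using both parts of the hypothesis,
\[
\E\nL{\uv-Z_d\uv}^2=\nL\uv^2-2\ip\uv{N^d\uv}+\E\nL{Z_d\uv}^2\le2\ip\uv{(I-N^d)\uv}.
\]
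Comparing eigenvalues, $I-N^d\preceq d\,\Pi$ and $I-N^d\preceq I-N^{2d}$. With Lemma \ref{lem:proj}, this gives, for every $\uv\in X$,
\begin{equation}\label{eq:move}
\E\nL{\uv-Z_d\uv}^2\le\frac{2d}\tau\nT{\Lm\uv}^2
\qquad\text{and}\qquad
\E\nL{\uv-Z_d\uv}^2\le2Q_d(\uv).
\end{equation}

Now consider $\Batch(2d,\Lm\uv)$. Its two recursive calls give copies $Z$ and $Z'$ of $Z_d$, and $Z,Z',\Lt$ are independent. The first call returns $\yv=\uv-Z\uv$. The entries of $(\Lm-\Lt)\yv$ sum to zero, so there is a unique $\vv\in X$ with $\Lm\vv=(\Lm-\Lt)\yv$. The second call receives $\Lm\uv-\Lt\yv=\Lm(Z\uv+\vv)$ and returns $(I-Z')(Z\uv+\vv)$. Hence
\[
Z_{2d}\uv=Z'Z\uv-(\vv-Z'\vv).
\]
Given $Z$ and $Z'$, the vector $\vv$ has mean zero. Therefore $\E Z_{2d}=N^{2d}$ and
\[
\E\nL{Z_{2d}\uv}^2=\E\nL{Z'Z\uv}^2+\E\nL{\vv-Z'\vv}^2 .
\]
For the first term, apply the hypothesis to $Z'$ and then to $Z$. Jensen's inequality gives $\E Q_d(Z\uv)\ge Q_d(N^d\uv)$, so
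\[
\E\nL{Z'Z\uv}^2\le\nL\uv^2-\gamma Q_d(\uv)-\gamma\,\E Q_d(Z\uv)\le\nL\uv^2-\gamma Q_{2d}(\uv).
\]
For the second term, note that $Z'$ is independent of $\vv$ and $\Lt$ is independent of $\yv$. The first bound in \eqref{eq:move}, Lemma \ref{lem:sample}, and the second bound in \eqref{eq:move} give
\[
\E\nL{\vv-Z'\vv}^2\le\frac{2d}\tau\,\E\nT{(\Lm-\Lt)\yv}^2\le\frac{\E\nL\yv^2}{8H}\le\frac{Q_d(\uv)}{4H}\le\frac{Q_{2d}(\uv)}{4H}.
\]
Adding the two terms proves the claim for $i+1$.
\end{proof}

\subsubsection{Running Time Analysis}

\fastest*
\begin{proof}
Since $2^H\ge\tau$, we have $Q_{2^H}(\uv)\ge(1-e^{-2})\nL\uv^2\ge\frac45\nL\uv^2$. By Lemma \ref{lem:batch} with $i=H$, each round multiplies the expected squared error by at most $\frac45$. This gives the stated accuracy. For the flow, run with $\epsilon/\tau$ in place of $\epsilon$ and apply \eqref{eq:round}.

It remains to bound the time. After computing $T$, find the lowest common ancestor of the ends of every edge, in $O(m\log n)$ time in total. Distances from the root then give every $\st(e)$. For each edge $e$, place $1/r(e)$ at both ends and $-2/r(e)$ at that ancestor. The total placed in $C_t$ is $1/R_t$. After this, each random draw takes $O(\log n)$ time by binary search.

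Number the vertices in depth-first order, so that every $C_t$ is an interval. Keep two global vectors $\xv$ and $\rho$ in segment trees, which add a constant to an interval or report the sum over an interval in $O(\log n)$ time. Each call to $\Batch$ finds its argument in $\rho$, adds its output directly to $\xv$, and leaves $\rho$ as it found it.

A call of size $1$ takes one interval sum and one interval addition. A call of size $2d$ reads $\xv$ at the ends of its sampled edges before and after the first recursive call. The differences are the values of $\yv$ there, and they determine $\Lt\yv$, which has at most $32dH$ nonzero entries. The call subtracts $\Lt\yv$ from $\rho$, makes the second recursive call, and adds $\Lt\yv$ back. Its own work is thus $O(dH\log n)$.

A round contains $2^H/(2d)$ calls of size $2d$, so each of its $H+1$ levels costs $O(\tau H\log n)$. Recomputing $\bv-\Lm\xv$ between rounds takes $O(m\log n)$ time, as does computing the final flow. Since $\tau\le\sigma$ and $H=O(\log n)$, a round takes $O(m\log^4n\log\log n)$ time.
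\end{proof}

\appendix
\section{Omitted Details from Section \ref{sec:pnorm}}

\subsection{Proof of Lemma \ref{lem:slope}}\label{app:slope}

We use the convention $0^0=1$. Let $h\ne0$, let $\mu=\max\{\abs\alpha,\abs{\alpha+h}\}$, and let $D$ be the slope of the chord of $\psi$ between $\alpha$ and $\alpha+h$. The mean value theorem gives $D\le s\mu^{s-2}$.

Since $\psi$ is odd, we may assume that the chord runs from some $\beta\in[-\mu,\mu)$ to $\mu$. If $\beta\ge0$, then $\psi(\beta)\le\beta\mu^{s-2}$, so $D\ge\mu^{s-2}$. If $\beta<0$, the chord rises by at least $\mu^{s-1}$ over a length of at most $2\mu$. In both cases $D\ge\frac12\mu^{s-2}$.

Finally, $\mu$ is within a factor of two of $\max\{\abs\alpha,\abs h\}$. So $\mu^{s-2}$ lies between $2^{1-s}$ and $2^{s-2}$ times $\abs\alpha^{s-2}+\abs h^{s-2}$. Multiplying the bounds on $D$ by $\abs h$ proves the lemma. \qed

\subsection{Zero Weights}\label{app:zero}

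For $s>2$ some $a(e)$ may vanish, for example at the starting point, and the formulas of \cite{HJPW21} then need a convention. When choosing $T$ and the $\lambda_j$, we replace each zero by a number $\eta>0$ such that $(m+\sigma)\eta$ is smaller than every positive $a(e)$.

The bounds on $\Lambda$ hold as before, and they show that each modified ratio $a(e)/a(j)$ with $e\in S_j$ is at most $m+\sigma$. If the true $a(j)$ is zero, this forces the true $a(e)$ to be zero on all of $S_j$. If it is positive, restoring the zeros only lowers the left side of the first inequality in \eqref{eq:lambda}. In both cases \eqref{eq:lambda} holds for the true weights, which is all that Lemma \ref{lem:gain} uses.

\end{document}
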